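\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Angehrn--Siu type theorems]{Angehrn--Siu type theorems for arbitrary
pairs\\ and the exact range of their constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\begin{document}
\maketitle

\section{Introduction}

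This paper has three aims: to remove the assumption on singularities from the
Angehrn--Siu type freeness theorem, to extend that theorem to infinitely near
points, and to find {\em all} the constants for which effective freeness and
point separation hold.

Our starting point is Fujino's \cite[Theorems 1.1 and 1.2]{F1}, which carry the
results of Angehrn--Siu \cite{AS} and Koll\'ar \cite{Ko} over to log canonical
pairs. Let $M\equiv K_X+\Delta+N$ with $N$ ample, take $r=1$ or $2$ points, and
suppose that $(N^k\cdot Z)>c(k)^k$ for every $k$-dimensional subvariety $Z$
through one of them. Fujino shows that $M$ separates these points if
\begin{equation}\label{old}
\sum_{k=1}^{\dim X}\sqrt[k]{r}\,\frac{k}{c(k)}\leq 1 .
\end{equation}
For quasi-log canonical pairs, see \cite{Li}. For smooth $X$ and $N=mL$, the
resulting quadratic bound on $m$ was lowered in \cite{Hei}, \cite{GL}, and
\cite{Ha}, building on \cite{Hel}. Fujita's bound $m\geq\dim X+1$ for freeness
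was recently reached in \cite{O}. Our proofs do not depend on these results.

Below, $\J_{NLC}(X,\Delta)$ is Fujino's non-lc ideal sheaf (see Section
\ref{app}). It is trivial exactly where $(X,\Delta)$ is log canonical. Here are
our results.

\begin{thm}[{Effective Freeness, cf.~\cite[Theorem 1.1]{F1}}]\label{free}
Let $(X,\Delta)$ be a projective pair of dimension $n$ with {\em arbitrary}
singularities, and put $\J=\J_{NLC}(X,\Delta)$. Let $M\equiv K_X+\Delta+N$ be a
line bundle, with $N$ an ample $\Q$-divisor. Fix a closed point $x$ and an
integer $r\geq1$. Suppose that positive numbers $a_1,\dots,a_n$ satisfy
\begin{enumerate}
\item $(N^k\cdot Z)>r\,a_1\cdots a_k$ for every subvariety $Z\ni x$ of
dimension $k>0$, and
\item $\sum_{k=1}^n 1/a_k\leq 1$.
\end{enumerate}
Then there is an ideal $\K\subset\J$ such that $\J/\K$ is supported at $x$, has
length $r$, and
$$H^0(X,M\otimes\J)\to M\otimes\J/\K$$
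is surjective. In particular, some global section of $M\otimes\J$ does not lie
in $\mathfrak m_x(M\otimes\J)$.
\end{thm}

\begin{thm}[{Effective Point Separation,
cf.~\cite[Theorem 1.2]{F1}}]\label{sep}
Let $X$, $\Delta$, $M$, $N$ be as above, with $(X,\Delta)$ log canonical, and
let $S$ be a finite set of closed points. Suppose that positive numbers
$a_1,\dots,a_n$ satisfy
\begin{enumerate}
\item $(N^k\cdot Z)>\#(Z\cap S)\,a_1\cdots a_k$ for every subvariety $Z$ of
dimension $k>0$, and
\item $\sum_{k=1}^n 1/a_k\leq 1$.
\end{enumerate}
Then $M$ separates $S$, that is, $H^0(X,M)\to M|_S$ is surjective.
\end{thm}

\begin{thm}[Exact Range]\label{range}
For integers $n,r\geq1$ and arbitrary positive numbers $c(1),\dots,c(n)$, the
following are equivalent.
\begin{itemize}
\item[(i)] There are positive numbers $a_k$ with $\sum_{k=1}^n1/a_k\leq1$ and
$c(k)^k\geq r\,a_1\cdots a_k$ for all $k$.
\item[(ii)] For every projective log canonical pair $(X,\Delta)$ of dimension
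$n$, a line bundle $M\equiv K_X+\Delta+N$ with $N$ ample separates every set $S$
of $r$ points such that $(N^k\cdot Z)>c(k)^k$ for all subvarieties $Z$ of
dimension $k>0$ meeting $S$.
\item[(iii)] Statement {\em (ii)} holds whenever $X$ is smooth and $(X,\Delta)$
is klt.
\end{itemize}
\end{thm}

No convexity is assumed on the sequence $c(k)$. For instance, if $c(n)<n$, then
freeness fails however large $c(1),\dots,c(n-1)$ are.

\begin{rem}\label{compare}
Condition \eqref{old} implies (i): take
$1/a_i=\sum_{k\geq i}\sqrt[k]{r}/c(k)$. Thus both theorems of \cite{F1} are
contained in ours. If $N\equiv mL$ for an ample line bundle $L$ and $m>n+r-1$,
we may take $ra_1=a_2=\dots=a_n=n+r-1$. For a log canonical pair it follows that
$M$ is free when $m>n$. When $m>n+1$, the morphism defined by $|M|$ is
injective, and its differential is nonzero at every point.
\end{rem}

\begin{rem}\label{weil}
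Theorem \ref{free} also holds for the multiplier ideal $\J(X,\Delta)$. Indeed,
$\J(X,\Delta)\otimes\OO_X(-G)=\J_{NLC}(X,\Delta+G)$ if $G$ is a large multiple
of an effective Cartier divisor containing the non-klt locus. Hence it holds for
the sheaf $\OO_X(M)$ when $(X,\Delta)$ is klt and $M$ is only a $\Q$-Cartier
Weil divisor, of any index. To see this, choose $E\geq0$ with $M+E$ Cartier and
note that $\J(X,\Delta+E)=\OO_X(-E)$.
\end{rem}

\begin{rem}\label{limits}
No bound on the degrees makes $M\otimes\J$ globally generated. Miranda's
construction \cite[Example 5.2.1]{La} gives a smooth surface $X$, an ample line
bundle $L$, and a rational curve $\Delta$ with $L\cdot\Delta=1$ whose only
singularity is an ordinary $k$-fold point $x$, $k\geq3$. Here
$\J=\mathfrak m_x^{k-1}$. For $M=K_X+\Delta+mL$, the sheaf $M\otimes\J$ surjects
onto the direct image of $\OO_{\mathbb P^1}(m-2)$, which needs $k$ generators at
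$x$ but has only $m-1$ independent sections.

We do not prove that $\K$ can be prescribed when $X$ is smooth and $\Delta=0$,
so we do not obtain very ampleness. The constants in Theorem \ref{free} are
claimed to be optimal only for $r=1$.
\end{rem}

\begin{say}
We describe the method and its sources. In \cite{AS}, \cite{Ko}, and \cite{F1},
an lc center is cut down by a divisor which is then kept fixed. We add instead a
whole space of functions, as far as the inequality for log discrepancies holds
for {\em every} basis of it, and we choose the bases only at the end. All the
steps can then be estimated at once by a single monomial valuation with weights
$1/a_k$.

Divisors attached to bases come from \cite{FO} and \cite{BJ}, and bases adapted
to two filtrations are used as in \cite{AZ}. Optimization over all bases, with
semicontinuity on a flag variety, is applied to Fujita's conjecture in \cite{O},
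by means of an exponential functional. Specialization from general points is the
idea of \cite{AS}. The addition of filtrations through a summation formula is
due to Xu--Zhuang \cite{XZ}, and the formula itself, for multiplier ideals, to
Musta\c t\u a \cite{Mu} and Takagi \cite{T}. The examples for Theorem
\ref{range} use dense monodromy, as do those of Mumford and Subramanian
\cite{Su}.
\end{say}

Section \ref{proofs} contains the proofs of Theorems \ref{free} and \ref{sep},
and Section \ref{opt} that of Theorem \ref{range}. The appendix, Section
\ref{app}, states the results on non-lc ideal sheaves that we quote.

\begin{notation}
The ground field is $\mathbb C$, subvarieties are irreducible and closed, and
$n\geq1$. A {\em pair} $(X,\Delta)$ consists of a normal variety and an
effective $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. A {\em valuation} is
either the trivial valuation or $v=\lambda\ord_E$, where $E$ is a prime divisor
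over $X$ and $\lambda\in\Q_{>0}$. Its log discrepancy is $A_0(v)=0$ in the first
case and $A_0(v)=\lambda(1+a(E,X,\Delta))$ in the second. Centers are closed
subvarieties, and the center of the trivial valuation is the whole variety. A
basis is {\em adapted} to a filtration if each step is spanned by a subset of
it. Any two filtrations of a finite-dimensional space have a common adapted
basis.
\end{notation}

\section{Proof of the main theorems}\label{proofs}

Both theorems reduce to the construction of a divisor.

\begin{prop}[{cf.~\cite[Proposition 2.1]{F1}}]\label{p1}
In the situation of Theorem \ref{free}, there is an effective $\Q$-Cartier
$\Q$-divisor $D\equiv cN$, $0<c<1$, such that the stalk of
$\J/\J_{NLC}(X,\Delta+D)$ at $x$ has finite length at least $r$.
\end{prop}

\begin{prop}[{cf.~\cite[Proposition 2.3]{F1}}]\label{p2}
In the situation of Theorem \ref{sep}, let $S\neq\emptyset$. There is an
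effective $\Q$-Cartier $\Q$-divisor $D\equiv cN$, $0<c<1$, such that the non-lc
locus of $(X,\Delta+D)$ contains $S$ and has an isolated point $x\in S$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{free} and \ref{sep}]
In both cases put $\J'=\J_{NLC}(X,\Delta+D)$. Theorem \ref{van} gives
$H^1(X,M\otimes\J')=0$, so $H^0(X,M\otimes\J)$ surjects onto
$H^0(X,M\otimes\J/\J')$. The point $x$ is isolated in the support of $\J/\J'$.
For Theorem \ref{free}, take a quotient of length $r$ of the stalk at $x$. For
Theorem \ref{sep}, we get a section of $M$ that is nonzero at $x$ and zero on
$S\setminus\{x\}$. The hypotheses pass to $S\setminus\{x\}$, and we conclude by
induction on $\#S$.
\end{proof}

The rest of this section is devoted to the two propositions.

\begin{say}\label{setup}
Intersection numbers with $N$ form a discrete set, so we may increase the $a_k$
slightly and assume them rational. Choose an effective very ample divisor
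$H\sim m_0N$ missing $x$ (resp.~$S$), and write
$U=X\setminus H=\operatorname{Spec}R$. For $0\neq f\in R$, put $\deg f=mm_0$,
where $m\geq0$ is the least integer with $\dv f+mH\geq0$. Then $\dv_Uf$ extends
to an effective divisor on $X$ of class $dN$, for any rational $d\geq\deg f$.

A {\em $\Q$-ideal} is a formal product $\fd=\prod\fa_i^{\lambda_i}$ of nonzero
ideals of $R$ with $\lambda_i\in\Q_{\geq0}$. We put
$v(\fd)=\sum\lambda_iv(\fa_i)$. The non-lc ideal of $(U,\Delta;\fd)$ is
\begin{equation}\label{val}
\J(\fd)=\{g\in R\mid v(g)>v(\fd)-A_0(v)\text{ whenever }v(\fd)>A_0(v)\}.
\end{equation}
It is contained in $\J$. Its stalk at a point is determined by the valuations
whose centers contain that point. By Bertini's theorem, $\J(\fd)$ is unchanged
if $\fa^\lambda$ is replaced by $(g_1\cdots g_m)^{\lambda/m}$, where $m>\lambda$
and the $g_i$ are general linear combinations of given generators of $\fa$. We
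call this {\em passing to general members}.

Let $\pi:\tilde U\to U$ be the blow-up of $\J$. For a closed point
$q\in\tilde U$, the elements of $\J$ that do not generate $\J\OO_{\tilde U}$ at
$q$ form an ideal $\K_q\subset\J$, and $\J/\K_q\simeq\mathbb C(\pi(q))$. We call
$\fd$ {\em mild} at $q$ if $\J(\fd)\not\subset\K_q$. Put
$$A(v)=A_0(v)+v(\J)\geq0 .$$
Two facts follow at once from \eqref{val}.
\begin{itemize}
\item[(A)] If $\fd$ is mild at a point of the center of $v$ on $\tilde U$, then
$v(\fd)\leq A(v)$.
\item[(B)] If $v(\fd)\leq A(v)$ for all $v$ whose center contains a subvariety
$Z$, then $\J(\fd^c)=\J$ at the generic point of $Z$ for $0<c<1$.
\end{itemize}
If $(X,\Delta)$ is log canonical, then $\tilde U=U$, $A=A_0$, and mild means log
canonical.
\end{say}

\begin{lem}\label{special}
Let $\fd_s$ be an algebraic family of $\Q$-ideals with fixed exponents,
parametrized by a variety $\Gamma$.
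\begin{enumerate}
\item Let $\Gamma$ be a smooth curve, and let
$\phi:\J\otimes\OO_\Gamma\to\mathcal Q$ be a surjection on $U\times\Gamma$ with
$\mathcal Q$ locally free of finite rank over $\Gamma$. If
$\J(\fd_s)\subset\ker\phi_s$ for general $s$, then this holds for all $s$.
\item For a morphism $q:\Gamma\to\tilde U$, the set of $s$ such that $\fd_s$ is
not mild at $q(s)$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work near a point $0\in\Gamma$. Passing to members that are general on the
fiber over $0$, we get a divisor $D$ on $U\times\Gamma$. Let $\mathcal I$ be the
non-lc ideal of $(U\times\Gamma,\Delta\times\Gamma+D+U\times0)$. It is contained
in $\J\otimes\OO_\Gamma$, and its restriction to a general fiber lies in
$\J(\fd_s)$. Hence $\phi(\mathcal I)=0$. Its restriction to the fiber over $0$
is $\J(\fd_0)$ by Theorem \ref{restr}.

(2) The set is constructible, by generic log resolution, generic base change,
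and Noetherian induction. It is stable under specialization by (1), applied with
$\mathcal Q=q^*(\J\OO_{\tilde U})$.
\end{proof}

\begin{lem}[{cf.~\cite{Mu}, \cite{T}}]\label{sum}
If $\fd\cdot(\fa_1+\fa_2)^t$ is mild at $q$, then for every $t'<t$ there are
$\lambda_1,\lambda_2\geq0$ with $\lambda_1+\lambda_2\geq t'$ such that
$\fd\cdot\fa_1^{\lambda_1}\fa_2^{\lambda_2}$ is mild at $q$.
\end{lem}

\begin{proof}
Let $Y'$ be the normalized blow-up of the product of $\fa_1$, $\fa_2$,
$\fa_1+\fa_2$, and the ideals with positive exponent in $\fd$. On $Y'$ the first
three ideals define divisors $F+F_1$, $F+F_2$, and $F$, with
$F_1\cap F_2=\emptyset$. Let $G$ be the $\Q$-divisor of $\fd$. On a log
resolution $g:Y\to Y'$, write $K_Y+\Delta_Y$ for the pull-back of $K_U+\Delta$.
For $\lambda=(\lambda_1,\lambda_2)$ put
$$\Theta_\lambda=\Delta_Y+g^*(G+tF+\lambda_1F_1+\lambda_2F_2),\quad
\mathcal L_\lambda=g_*\OO_Y(-\lfloor\Theta_\lambda\rfloor+\Theta_\lambda^{=1}).
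$$
Outside $F_i$, the sheaf $\mathcal L_\lambda$ does not depend on $\lambda_i$. So
for rational $\varepsilon>0$ we have an exact sequence
$$0\to\mathcal L_{\lambda+(\varepsilon,\varepsilon)}\to
\mathcal L_{\lambda+(\varepsilon,0)}\oplus\mathcal L_{\lambda+(0,\varepsilon)}
\to\mathcal L_\lambda\to0 .$$
If $\lambda_1+\lambda_2+2\varepsilon<t$, then
$-(K_Y+\Theta_{\lambda+(\varepsilon,\varepsilon)})$ is the pull-back of a
divisor on $Y'$ that is ample over $U$. By Theorem \ref{van}, the sequence stays
exact on global sections. Hence, if $H^0(\mathcal L_\lambda)\not\subset\K_q$,
the same is true after increasing one $\lambda_i$ by $\varepsilon$. Starting
from $\lambda=0$, we reach such a $\lambda$ with
$t-2\varepsilon\leq\lambda_1+\lambda_2\leq t$. Finally,
$H^0(\mathcal L_\lambda)\subset\J(\fd\cdot\fa_1^{\lambda_1}\fa_2^{\lambda_2})$.
\end{proof}

\begin{defn}
An {\em order function} at $q\in\tilde U$ is the minimum $\chi$ of finitely many
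valuations whose centers on $U$ contain $\pi(q)$. We put
$$A_q(\chi)=\sup\Bigl\{\sum\lambda_i\chi(\fa_i)\Bigm|
\prod\fa_i^{\lambda_i}\text{ is mild at }q\Bigr\}.$$
By (A), $A_q(v)\leq A(v)$ if $q$ lies on the center of the valuation $v$.
\end{defn}

\begin{lem}\label{real}
Let $\fa_1,\dots,\fa_h$ be nonzero ideals, $b_i\in\Q_{>0}$, and $\alpha\geq0$.
Choose an integer $e>0$ with all $e/b_i$ integral, and put
$\fc=\sum\fa_i^{e/b_i}$. The following are equivalent.
\begin{itemize}
\item[(a)] Some order function $\chi$ at $q$ has $A_q(\chi)\leq\alpha$ and
$\chi(\fa_i)\geq b_i$ for all $i$.
\item[(b)] $\sum\lambda_ib_i\leq\alpha$ whenever $\prod\fa_i^{\lambda_i}$ is
mild at $q$.
\item[(c)] $\fc^{t/e}$ is not mild at $q$ for any rational $t>\alpha$.
\end{itemize}
If they hold and $(X,\Delta)$ is log canonical, then $\chi$ can be taken to be a
valuation with $A(\chi)\leq\alpha$.
\end{lem}

\begin{proof}
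Clearly (a) implies (b), and (b) implies (c) by repeated use of Lemma \ref{sum}.
Assume (c). Then $\fc$ vanishes at $\pi(q)$. On a log resolution, consider the
components $E$ of the divisor of $\fc$ whose images contain $\pi(q)$, and let
$\chi$ be the minimum of the valuations $e\ord_E/\ord_E(\fc)$. Then
$\chi(\fa_i)\geq b_i$. Moreover $v(\fa)\geq\chi(\fa)v(\fc)/e$ for every ideal
$\fa$ and every $v$ whose center contains $\pi(q)$. So if
$\prod\mathfrak b_i^{\lambda_i}$ is mild at $q$, then so is $\fc^{t/e}$ with
$t=\sum\lambda_i\chi(\mathfrak b_i)$. This gives (a). In the log canonical case,
use only one $E$, computing the log canonical threshold of $\fc$ at $q$.
\end{proof}

When we apply this lemma, ideals with $b_i=0$ are discarded. If none is left, we
use the trivial valuation.

\begin{defn}
For a tuple $\chi=(\chi_1,\dots,\chi_r)$ of order functions at
$\bq=(q_1,\dots,q_r)$, and a tuple $\bv$ of valuations, put
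$$\chi(\fa)=\min_\iota\chi_\iota(\fa),\quad
A_\bq(\chi)=\max_\iota A_{q_\iota}(\chi_\iota),\quad
A(\bv)=\max_\iota A(v_\iota).$$
A {\em block} $(V,I)$ consists of a nonzero finite-dimensional subspace
$V\subset R$ and an ideal $I$, possibly zero. It defines the function
$$T(\chi)=\max_{\text{bases of }V}\ \sum_{s\in\text{basis}}\chi(sR+I).$$
The maximum is attained by any basis adapted to the filtration that $\chi$
induces on $V$. Fix generators of $I$ and a bound $d_I\in\mathbb N$ for their
degrees, with $d_0=0$. The {\em cost} $d(V,I)$ is the minimum of
$\sum_s\max\{\deg s,d_I\}$ over all bases. It is attained by any basis adapted
to the degree filtration. Given blocks $(V_j,I_j)$ with functions $T_j$, and
numbers $\gamma_j\in\Q_{\geq0}$, we write
$$\Sigma_j=\sum_{0\leq i<j}\gamma_iT_i .$$
\end{defn}

\begin{lem}[{cf.~\cite[Theorem 3.11]{XZ}}]\label{add}
Fix finitely many blocks and finitely many nonzero ideals. For tuples $\chi$,
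$\chi'$ of order functions at $\bq$ with finite $A_\bq$, there is such a tuple
$\psi$ with
\begin{gather*}
A_\bq(\psi)\leq A_\bq(\chi)+A_\bq(\chi'),\\
T(\psi)\geq T(\chi)+T(\chi'),\qquad
\psi_\iota(\fa)\geq\chi_\iota(\fa)+\chi'_\iota(\fa)
\end{gather*}
for all the given blocks and ideals and all $\iota$. In the log canonical case,
the same holds for tuples of valuations, with $A$ in place of $A_\bq$.
\end{lem}

\begin{proof}
In each block choose a basis adapted to both $\chi$ and $\chi'$, and add the
ideals $sR+I$ to the list. For each $\iota$, condition (b) of Lemma \ref{real}
holds with $b_i=\chi_\iota(\fa_i)+\chi'_\iota(\fa_i)$ and
$\alpha=A_{q_\iota}(\chi_\iota)+A_{q_\iota}(\chi'_\iota)$.
\end{proof}

The next lemma provides the thresholds for our induction.

\begin{lem}\label{attain}
Let $\mathcal V$ be either the set $\mathcal V_x$ of valuations whose center on
$U$ contains $x$ and has positive dimension, or the set $\mathcal V_S$ of tuples
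$\bv$ such that the center of $v_\iota$ contains $x_\iota$, where
$S=\{x_1,\dots,x_r\}$. Suppose that $\Sigma_j\leq A$ on $\mathcal V$.
\begin{enumerate}
\item Let $T$ be the function of a further block, with $T\not\equiv0$ on
$\mathcal V$. There is $\gamma\in\Q_{\geq0}$ such that
$\Sigma_j+\gamma T\leq A$ on $\mathcal V$, with equality at some element where
$T>0$.
\item Let $\mathcal V=\mathcal V_x$ and let $I\neq0$ be an ideal. There is
$\varepsilon>0$ with the following property. If $v\in\mathcal V$ and
$A(v)-\Sigma_j(v)<\varepsilon v(I)$, then there is $u\in\mathcal V$ with
$A(u)=\Sigma_j(u)$ and $u(I)>0$ whose center on $\tilde U$ contains that of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
For a choice $\beta$ of bases in all the blocks, let
$\Sigma^\beta\leq\Sigma_j$ and $T^\beta\leq T$ be the sums computed in these
bases. Take a log resolution of $\Delta$, $\J$, and all the ideals involved,
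with simple normal crossing divisor $\sum E_i$. By generic log resolution and
Noetherian induction on the variety of bases, we may assume that the numbers
$A(E_i)$ and the orders of the ideals along the $E_i$ lie in a finite set
independent of $\beta$.

Replace a valuation $v$ by the monomial valuation with weights $v(E_i)$ along
the smallest stratum containing its center. This preserves the values of the
ideals, does not increase $A$, and can only enlarge the center. These monomial
elements of $\mathcal V$ are the rational points of finitely many rational
cones. After a rational subdivision, the nonnegative functions $A-\Sigma^\beta$
and $T^\beta$ are linear on each cone. So the infimum of their ratio over
$\{T^\beta>0\}$, if this set is nonempty, is attained on a ray. It takes only
finitely many values as $\beta$ varies, and the least of them is the number
$\gamma$ in (1).

For (2), let $\varepsilon$ be smaller than all positive values of
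$(A-\Sigma^\beta)(E_i)/\ord_{E_i}(I)$. If $\beta$ is adapted to $v$, then
$$\sum v(E_i)(A-\Sigma^\beta)(E_i)\leq A(v)-\Sigma_j(v)
<\varepsilon\sum v(E_i)\ord_{E_i}(I).$$
Each $E_i$ with $v(E_i)>0$ defines an element of $\mathcal V$. One of these must
have $(A-\Sigma^\beta)(E_i)=0<\ord_{E_i}(I)$, and we take $u=\ord_{E_i}$.
\end{proof}

List the numbers $\sum_{i\leq k}\alpha_i/a_i$, $\alpha\in\mathbb Z_{\geq0}^k$,
repeating each $\rho$ times. Let $\tau_{k,\rho}(h)$ be the sum of the $h$
smallest entries.

\begin{lem}\label{block}
Let $Z\subset U$ be a subvariety of dimension $k>0$ with
$(N^k\cdot\overline Z)>\rho\,a_1\cdots a_k$. Let $g\in R$ be nonzero on $Z$, let
$I$ be an ideal, and let $\varepsilon>0$. Then there is $V\subset gR$ such that
$V\to\OO(Z)$ is injective and
$$\varepsilon^{-1}\dim V<d(V,I)<\tau_{k,\rho}(\dim V).$$
\end{lem}

\begin{proof}
By Serre vanishing and Riemann--Roch, there are $f_1,f_2,\ldots\in R$, linearly
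independent on $Z$, with $\deg f_i\sim(k!\,i/(N^k\cdot\overline Z))^{1/k}$. The
$i$-th smallest entry of the list is asymptotic to
$(k!\,i/\rho a_1\cdots a_k)^{1/k}$. So $V=\langle gf_1,\dots,gf_h\rangle$
satisfies the second inequality for $h\gg0$. It satisfies the first because the
functions of bounded degree form a finite-dimensional space.
\end{proof}

We come to the main estimate.

\begin{prop}\label{key}
For $0\leq j<l$, let $(V_j,I_j)$ be a block, let $\gamma_j\in\Q_{\geq0}$, and
let $\bv^j$ be an $r$-tuple of valuations with centers
$\tilde C^j_\iota\subset\tilde U$ and $C^j_\iota\subset U$. Let $Z_j$ be one of
the $C^j_\iota$, of dimension $k_j>0$, and put
$r_j=\#\{\iota\mid C^j_\iota=Z_j\}$ and $\tau_j=\tau_{k_j,r_j}(\dim V_j)$.
Assume the following.
\begin{enumerate}
\item $\Sigma_j(\bv^j)=A(\bv^j)$, and
$\tilde C^j_\iota\subset\tilde C^{j-1}_\iota$ for $j>0$.
\item $V_j\to\OO(Z_j)$ is injective, $V_j$ vanishes on each
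$C^j_\iota\neq Z_j$, and $I_j$ vanishes on every $C^j_\iota$.
\item For some $\bq\in\prod_\iota\tilde C^{l-1}_\iota$, we have
$\Sigma_l\leq A_\bq$ on all tuples of order functions at $\bq$.
\end{enumerate}
Then $\sum_j\gamma_j\tau_j\leq1$.
\end{prop}

\begin{proof}
Choose $t_1,\dots,t_n\in R$ so that, for $C=U$ and for each $C=C^j_\iota$, the
functions $t_1,\dots,t_{\dim C}$ give local coordinates at a general point of
$C$. For a tuple $\chi$ at $\bq$, write $p_\iota=\pi(q_\iota)$ and
$$\omega_j(\chi)=\min\{a_i\,\chi_\iota(t_i-t_i(p_\iota))\mid
1\leq\iota\leq r,\ 1\leq i\leq\dim C^j_\iota\}.$$
Then $\omega_{j-1}\leq\omega_j$. Put $\sigma_j=\sum_{i\geq j}\gamma_i\tau_i$.

\smallskip
{\em Step 1. If an inequality $\Sigma_i+\sigma\omega_j\leq A_\bq$, with
$\sigma\geq0$, holds at $\bq$, then it holds at a very general point of any
subvariety of $\tilde U^r$ through $\bq$.}

Suppose that it fails at some point, for a tuple $\chi$. Refine the filtration
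of each block $(V,I)$ to a complete flag $F^\bullet$, so that
$T(\chi)=\sum_m\chi(F^mR+I)$. Record the rational numbers $\chi(F^mR+I)$ and
$\omega_j(\chi)$, and a rational $\alpha$ strictly between the two sides of the
inequality. Conversely, the inequality fails at any point admitting flags and a
tuple with $A_\bq\leq\alpha$ whose values are at least the recorded ones. By
Lemma \ref{real} (c) and Lemma \ref{special} (2), the existence of such a tuple
is a closed condition on the flags and the point. Flag varieties are projective,
so the locus of failure is a countable union of closed sets. This proves Step 1.

\smallskip
{\em Step 2. For each $j$ there is $\bq\in\prod_\iota\tilde C^j_\iota$ with
$\Sigma_j+\sigma_j\omega_j\leq A_\bq$.}

We use descending induction. By (3) if $j=l-1$, and by the inductive hypothesis
otherwise, some $\bq\in\prod_\iota\tilde C^j_\iota$ satisfies
\begin{equation}\label{ind}
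\Sigma_j+\gamma_jT_j+\sigma_{j+1}\omega_j\leq A_\bq .
\end{equation}
By Step 1 we may take $\bq$ very general. At the $r_j$ points $p_\iota$ with
$C^j_\iota=Z_j$, expand $s|_{Z_j}$, for $s\in V_j$, in the coordinates
$t_i-t_i(p_\iota)$, $i\leq k_j$. Give these coordinates the weights $1/a_i$, and
let $o(s)$ be the least weight occurring in the $r_j$ expansions. Gaussian
elimination gives a basis of $V_j$ whose leading terms are distinct. For this
basis $\sum_so(s)\geq\tau_j$.

Let $\chi$ be a tuple at $\bq$ with $A_\bq(\chi)<\infty$. Apply Lemma \ref{add}
to $\chi$ and $K\bv^j$, for an integer $K\gg0$. Include in the list the ideals
$(t_i-t_i(p_\iota))$ and the ideals of the centers $C^j_\iota\neq U$. The
resulting tuple $\psi$ has $\omega_j(\psi)\geq\omega_j(\chi)$, and the value of
$\psi_\iota$ on the ideal of $C^j_\iota$ is at least $o(s)\omega_j(\chi)$ for
every $s$ in our basis.

If $C^j_\iota=Z_j$, then in $\OO_{U,p_\iota}$ the function $s$ lies in the ideal
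generated by the ideal of $Z_j$ and the monomials of weight at least $o(s)$.
Otherwise $s$ vanishes on $C^j_\iota$. In both cases (2) gives
$\psi_\iota(sR+I_j)\geq o(s)\omega_j(\chi)$. Hence
$T_j(\psi)\geq\tau_j\omega_j(\chi)$. Now \eqref{ind} for $\psi$ yields
$$\Sigma_j(\chi)+K\Sigma_j(\bv^j)+\sigma_j\omega_j(\chi)
\leq A_\bq(\psi)\leq A_\bq(\chi)+KA(\bv^j).$$
The terms containing $K$ cancel by (1), which proves Step 2.

\smallskip
By Steps 1 and 2, $\sigma_0\omega_0\leq A_\bq$ at a very general
$\bq\in\tilde U^r$. Near each $p_\iota$, the variety $U$ is then smooth and
$\Delta$ and $\J$ are trivial. Let $v_\iota$ be the monomial valuation with
weights $1/a_i$ in the coordinates $t_i-t_i(p_\iota)$, $i\leq n$. Then
$\omega_0(\bv)=1$ and $A_\bq(\bv)\leq\sum1/a_i\leq1$. Thus $\sigma_0\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
{\em Step 1: cutting down.} Call $v\in\mathcal V_x$ {\em $j$-critical} if
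$\Sigma_j(v)=A(v)$. Suppose that blocks of costs $d_i$ and numbers $\gamma_i$
have been chosen for $i<j$, with $\Sigma_j\leq A$ on $\mathcal V_x$ and
$\sum_{i<j}\gamma_id_i<1$. Suppose also that $Z_j$ is minimal among the centers
on $U$ of $j$-critical valuations. We can start at $j=0$, because the trivial
valuation is $0$-critical.

Let $I_j$ be the ideal of $Z_j$. Let $\varepsilon_j$ be given by Lemma
\ref{attain} (2), or put $\varepsilon_j=1$ if $Z_j=U$. By Lemma \ref{block} with
$\rho=r$ and $g=1$, there is $V_j$, injecting into $\OO(Z_j)$, with
$$\varepsilon_j^{-1}\dim V_j<d_j:=d(V_j,I_j)
<\tau_j:=\tau_{\dim Z_j,r}(\dim V_j).$$
Let $\gamma_j$ be the largest number such that $\Sigma_{j+1}\leq A$ on
$\mathcal V_x$ and $\sum_{i\leq j}\gamma_id_i\leq1$. It is rational by Lemma
\ref{attain} (1). If the last sum equals $1$, we stop and put $l=j+1$. Otherwise
the same lemma gives a $(j+1)$-critical $v$ with $T_j(v)>0$. Both $I_j$ and a
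nonzero element of $V_j$ vanish on the center of $v$. So we can choose
$Z_{j+1}\subsetneq Z_j$ and continue. The process stops because $\dim Z_j$
decreases.

\smallskip
{\em Step 2: nested centers on $\tilde U$.} We choose $j$-critical valuations
$v^j$ with center $Z_j$, in descending order, starting from any such $v^{l-1}$.
If $Z_j=U$, let $v^j$ be trivial. Otherwise $\gamma_jd_j\leq1$ gives
$$A(v^{j+1})-\Sigma_j(v^{j+1})=\gamma_jT_j(v^{j+1})
\leq\gamma_j\dim V_j\cdot v^{j+1}(I_j)<\varepsilon_jv^{j+1}(I_j).$$
Lemma \ref{attain} (2) provides a $j$-critical $v^j$ whose center on $\tilde U$
contains that of $v^{j+1}$. Its center on $U$ lies in $Z_j$, and so equals $Z_j$
by minimality.

\smallskip
{\em Step 3: letting $r$ points collide.} The tuples $\bv^j=(v^j,\dots,v^j)$
satisfy (1) and (2) of Proposition \ref{key}, but
$\sum\gamma_j\tau_j>\sum\gamma_jd_j=1$. Hence (3) fails at every
$\bq\in\tilde C^r$, where $\tilde C$ is the center of $v^{l-1}$ on $\tilde U$.
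For a system $F=(F_j^\bullet)$ of complete flags in the $V_j$, put
$$\fd_F=\prod_j\prod_{m\geq1}(F_j^mR+I_j)^{\gamma_j}.$$
Suppose that $\Sigma_l(\chi)>A_\bq(\chi)$ and that $F$ refines the filtrations
given by $\chi$. By the definition of $A_\bq$, there is a rational $0<c<1$ such
that $\fd_F^c$ is mild at none of the $q_\iota$. For fixed $c$, the pairs
$(F,\bq)$ with this property form a closed set by Lemma \ref{special} (2). There
are countably many $c$, so for one of them an irreducible component of this set
maps onto $\tilde C^r$.

Since $\pi(\tilde C)=Z_{l-1}$ contains $x$ and has positive dimension, there is
a map $s\mapsto(F(s),\bq(s))$ from a smooth curve $\Gamma\ni0$ to that component
such that the points $\pi(q_\iota(s))$ are distinct for general $s$ and all
equal $x$ for $s=0$. The image $\mathcal Q$ of
$\J\otimes\OO_\Gamma\to\bigoplus_\iota q_\iota^*(\J\OO_{\tilde U})$ is locally
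free of rank $r$ over $\Gamma$, and its fiber over $0$ is supported at $x$. By
Lemma \ref{special} (1), that fiber is a quotient of $\J/\J(\fd_{F(0)}^c)$.

Choose bases of the $V_j$ adapted to both $F(0)$ and the degree filtration, and
put $\fd=\prod_j\prod_s(sR+I_j)^{\gamma_j}$. Then
$\J(\fd^c)\subset\J(\fd_{F(0)}^c)$, so $\J/\J(\fd^c)$ has length at least $r$ at
$x$. On $\mathcal V_x$ we have $v(\fd)\leq\Sigma_l(v)\leq A(v)$, so this length
is finite by (B). Pass to general members in $\fd^c$ and extend them to $X$ as
in \ref{setup}. We obtain the required divisor, of class
$c\sum\gamma_jd_jN=cN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Write $S=\{x_1,\dots,x_r\}$. All blocks will have $I_j=0$.

\smallskip
{\em Step 1: cutting down.} Let $\bv^0$ be the trivial tuple. Suppose that
$\Sigma_j\leq A$ on $\mathcal V_S$, with equality at $\bv^j\in\mathcal V_S$. If
all the centers $C^j_\iota$ are points, we stop and put $l=j$. Otherwise let
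$Z_j$ be one of them of maximal dimension. Then $r_j\leq\#(Z_j\cap S)$. Choose
$g\in R$ vanishing on $S$ and on the centers other than $Z_j$, but not on $Z_j$.
Lemma \ref{block} gives $V_j\subset gR$ of cost $d_j<\tau_j$. As $g$ vanishes on
$S$, we have $T_j\not\equiv0$ on $\mathcal V_S$.

By Lemma \ref{attain} (1), there is $\gamma_j$ such that $\Sigma_{j+1}\leq A$ on
$\mathcal V_S$, with equality at a tuple $\bv'$ with $T_j(\bv')>0$. No center of
$\bv'$ contains $Z_j$. Equality also holds at $\bv^j$, since
$\Sigma_{j+1}\geq\Sigma_j$. Apply Lemma \ref{add} to $\bv^j$ and $\bv'$, with
the nonzero ideals of their centers in the list. We get $\bv^{j+1}$ with
$\Sigma_{j+1}(\bv^{j+1})=A(\bv^{j+1})$ and $C^{j+1}_\iota\subset C^j_\iota$. The
inclusion is strict when $C^j_\iota=Z_j$, so the process stops.

By the last assertion of Lemma \ref{real}, the inequality $\Sigma_l\leq A$ on
$\mathcal V_S$ implies condition (3) of Proposition \ref{key} at
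$\bq=(x_1,\dots,x_r)$. Therefore $\sum\gamma_j\tau_j\leq1$, and so
$\sum\gamma_jd_j<1$.

\smallskip
{\em Step 2: choosing the point.} Put $\bv=\bv^l$. Take bases of the $V_j$
adapted to both $\bv$ and the degree filtration, and list their elements as
$f_1,\dots,f_h$. Define $\lambda\in\Q^h$ by $\lambda_i=\gamma_j$ when $f_i$
comes from $V_j$. Then
$$\sum\lambda_i\bv(f_i)=A(\bv),\qquad\sum\lambda_i\deg f_i<1 .$$
Let $P_\iota$ be the set of $\mu\in\mathbb R^h_{\geq0}$ such that
$(U,\Delta+\sum\mu_i\dv f_i)$ is log canonical at $x_\iota$. It is a rational
polytope, bounded because the $f_i$ vanish on $S$.

We claim that $\lambda$ lies in the convex hull $P$ of the $P_\iota$. If not, a
rational vector $b$ satisfies
$\langle b,\lambda\rangle>\max_P\langle b,\cdot\rangle$. We may assume $b\geq0$,
since $P$ is stable under replacing coordinates by $0$. Lemma \ref{real} gives
$\mathbf u\in\mathcal V_S$ with $\mathbf u(f_i)\geq b_i$ and
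$A(\mathbf u)<\langle b,\lambda\rangle\leq\Sigma_l(\mathbf u)$, a contradiction.

Thus $\lambda$ is a convex combination $\sum\theta_\iota\mu^\iota$ of rational
points $\mu^\iota\in P_\iota$. For every $\iota$,
$$\sum_i\mu^\iota_i\bv(f_i)\leq\sum_i\mu^\iota_iv_\iota(f_i)
\leq A(v_\iota)\leq A(\bv).$$
The weighted average of the left sides is $A(\bv)$, so equality holds whenever
$\theta_\iota>0$. Choose such an $\iota$ with $\sum_i\mu_i^\iota\deg f_i<1$. Put
$\fd=I_S^{\varepsilon}\prod_if_i^{\mu_i^\iota}$, where $I_S$ is the ideal of $S$
and $0<\varepsilon\ll1$. It is log canonical on a punctured neighborhood of
$x_\iota$. It is not log canonical at any $x_\kappa$, because
$v_\kappa(\fd)>A(\bv)\geq A(v_\kappa)$. Passing to general members and extending
them to $X$, we obtain $D$.
\end{proof}

\section{Optimality of the constants}\label{opt}

Weighted projective spaces contain subvarieties of small degree in every
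dimension, so they do not suffice for Theorem \ref{range}. We use the following
varieties instead.

\begin{prop}\label{ex}
Let $w_1\geq\dots\geq w_n$ be positive integers with greatest common divisor $1$
and sum $w$. Call $k$ a {\em break} if $k=n$ or $w_k>w_{k+1}$. For every $C>0$
there are a normal projective variety $X$ of dimension $n$, a smooth point
$x\in X$, and a nef $\Q$-Cartier Weil divisor $L$ such that
\begin{enumerate}
\item every section of $\OO_X(K_X+L)$ vanishes at $x$,
\item $(L^k\cdot Z)\geq w^k/(w_1\cdots w_k)$ for every subvariety $Z\ni x$ of
dimension $k>0$, and
\item $(L^k\cdot Z)>C$ for every such $Z$ if $k$ is not a break.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{range}]
Theorem \ref{sep} shows that (i) implies (ii), and (ii) contains (iii). Assume
that (i) fails. Let $\varphi$ be the greatest convex function on $[0,n]$ with
$\varphi(0)=0$ and $\varphi(k)\leq\log(c(k)^k/r)$ for $1\leq k\leq n$. The
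numbers $a_k=e^{\varphi(k)-\varphi(k-1)}$ are nondecreasing, and $\sum1/a_k>1$.
Moreover $c(k)^k=r\,a_1\cdots a_k$ if $k=n$ or $a_k<a_{k+1}$. Choose the $w_k$
so that $w/w_k>a_k$ for all $k$ and the breaks are exactly these indices. For
large $C$, Proposition \ref{ex} gives $(X,L,x)$ and $\theta>1$ with
$r(L^k\cdot Z)\geq\theta c(k)^k$ for all $Z\ni x$.

Let $\mu:Y\to X$ be a log resolution of $(X,L)$ that is an isomorphism near $x$,
where $L$ is moved off $x$. The line bundle $M_Y=K_Y+\lceil\mu^*L\rceil$ has the
base point $y=\mu^{-1}(x)$. Write $\mu^*L\sim_\Q A+E$ with $A$ ample and
$E\geq0$, and put
$$N_Y=(1-\varepsilon)\mu^*L+\varepsilon A,\qquad
\Delta_Y=\lceil\mu^*L\rceil-\mu^*L+\varepsilon E .$$
For small rational $\varepsilon>0$, the pair $(Y,\Delta_Y)$ is klt, $N_Y$ is
ample, $M_Y\equiv K_Y+\Delta_Y+N_Y$, and $r(N_Y^k\cdot Z)>c(k)^k$ for all
$Z\ni y$. This disproves (iii) when $r=1$.

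For $r\geq2$, let $g:Y'\to Y$ be the cyclic cover of degree $r$ defined by a
general $b\in H^0(Y,rmA')$, with $A'$ very ample and $m\gg0$. Then $Y'$ is
smooth and $(Y',g^*\Delta_Y)$ is klt. By the trace map, $K_{Y'/Y}+g^*M_Y$ does
not separate the $r$ points of $g^{-1}(y)$. It remains to see that $g^{-1}(Z)$
is irreducible for every $Z\ni y$ with $(N_Y^k\cdot Z)\leq c(k)^k$.

These $Z$ form a bounded family. For fixed $Z$, reducibility forces $b$ into the
closed cone of sections that vanish on $Z$ or whose divisor on the normalization
of $Z$ is divisible by a prime factor of $r$. Consider the forms of degree $rm$
in two sections of $A'$ whose ratio is nonconstant on $Z$. Such a form lies in
the cone only if its simple roots belong to a fixed finite set. So the cone has
codimension at least $rm/2$ in this linear subspace, and hence in
$H^0(Y,rmA')$. For $m\gg0$, a general $b$ therefore avoids all these cones.
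\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
We construct $X$ as a hypersurface in a weighted projective bundle over a curve,
and we bound the degrees by degenerating the curve.

\smallskip
{\em Step 1: the fiber.} Give the coordinate $t_i$ of $\mathbb A^n$ the weight
$w_i$. Compactify $\mathbb A^n$ to $P=\mathbb P(1,w_1,\dots,w_n)$, with origin
$o$, divisor at infinity $H$, and projection $\pr:P\setminus\{o\}\to H$. Let
$G\subset GL_n$ be the parabolic subgroup of substitutions that do not raise
weighted degrees. It acts on $P$. Its block diagonal subgroup $G_0$ commutes
with $\pr$.

The $G_0$-stable subvarieties of $\mathbb A^n$ are the finitely many sums
$\Lambda$ of weight spaces. If $\Lambda\neq0$ is $G$-stable, then $\dim\Lambda$
is a break. Choose $g_1=1,g_2,\dots,g_{q-1}$ generating a Zariski dense subgroup
of $G_0$. Choose $g_q\in G$ general, so that $g_q\Lambda=\Lambda'$ happens only
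when $\Lambda$ is $G$-stable.

Put $\ell=\prod w_i$. Subvarieties of $P$ of $H$-degree at most $C$ form a
bounded family. So there is a multiple $\delta$ of $\ell$ such that a general
member of $|\delta H|$ through $o$ contains none of them of positive dimension.

\smallskip
{\em Step 2: the family.} Take $m$ large in terms of $C\ell^n$. Form a nodal
curve $B_0$ from copies $B_1,\dots,B_m$ of $\mathbb P^1$ by joining $B_i$ to
$B_{i+1}$ at $q$ points. On each $B_i$ take the bundle
$\bigoplus_j\OO(-ew_j)$, with $e\gg0$. Trivialize $\OO(-e)$ at the nodes, and
glue consecutive bundles by $g_1,\dots,g_q$. This gives a vector bundle on $B_0$
with structure group $G$.

Take a projective smoothing $\mathcal B\to T$ of $B_0$ over a smooth affine
curve $T\ni0$. Deformations of $G$-bundles on curves are unobstructed. So, after
an \'etale base change, our bundle extends to a bundle $\mathcal E$ with
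structure group $G$, and there is a section $p$ of $\mathcal B\to T$ through a
smooth point of $B_0$ on $B_1$. Let $\pi:\mathcal P\to\mathcal B$ be the
associated $P$-bundle, with zero section $O$ and divisor at infinity again
denoted by $H$. Put
$$\xi=H+\tfrac1w\pi^*\det\mathcal E .$$

We have $\pi_*\OO(\delta H)=\OO\oplus\mathcal R$, where $\mathcal R$ consists of
the polynomials without constant term. On each $B_i$, the bundle $\mathcal R$ is
a sum of line bundles of degree at least $e$. Hence, after shrinking $T$,
$\mathcal R(p)$ is globally generated. Let $\mathcal X\in|\delta H+\pi^*p|$ be a
general member of the system spanned by generating sections of $\mathcal R(p)$
and the canonical section of $\OO(p)$. The base locus of this system is the
section $x=O\cap\pi^{-1}(p)$, and $\mathcal X\cap O=x$ as schemes. By
generality:
\begin{itemize}
\item[(a)] the fiber of $\mathcal X$ over $p(0)$ contains no
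positive-dimensional subvariety of degree at most $C$;
\item[(b)] the fibers of $\mathcal X$ over the nodes contain no coordinate point
of $H$.
\end{itemize}
Let $t\in T$ be very general. The fiber $X_t$ is smooth at $x(t)$, and it is
normal by Bertini's theorem. Let $X$ be its connected component through $x(t)$,
and put $L=w\xi|_X$.

\smallskip
{\em Step 3: the base point.} On $\mathcal P_t$ we have
$K_{\mathcal P_t}+w\xi=\pi^*K_{B_t}-H$. This sheaf has no cohomology, because
$\OO_P(-H)$ has none. It is Cohen--Macaulay, since $\mathcal P_t$ has quotient
singularities, so its restriction to the normal Cartier divisor $X_t$ is
reflexive. By adjunction, every section of $K_X+L$ extends to a section of
$K_{\mathcal P_t}+X_t+w\xi$. On $O\simeq B_t$ this sheaf restricts to
$K_{B_t}+p(t)$, whose sections all vanish at $p(t)$. This proves (1).

\smallskip
{\em Step 4: the lower bound.} Over $B_i$, the coordinate $t_j$ is a section of
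$w_j\xi$, and the common zero locus of these sections is $O$. As
$X_0\cap O=\{x(0)\}$, the class $\xi$ is nef on $X_0$, and hence on $X$. Away
from $O$, it is the pull-back of $\OO(1)$ under the morphism $\pr$ to
$\mathbb P(w_1,\dots,w_n)$ that the $t_j$ define over $B_i$. The $\xi$-degrees
of subvarieties of $X_0$ lie in $\ell^{-n}\mathbb Z_{\geq0}$.

Let $Z\subset X$ be a subvariety of dimension $k>0$ through $x(t)$. As $t$ is
very general, after a finite base change of $T$ it spreads out to a subvariety
$\mathcal Z\subset\mathcal X$ containing the section $x$. The limit $Z_0$ is an
effective cycle with $(\xi^k\cdot Z_0)=(\xi^k\cdot Z)$. Take a component of
$Z_0$ through $x(0)$. Cut it by a coordinate $t_j$ that is not identically zero
on it, take a component through $x(0)$, and repeat. This uses $k$ distinct
coordinates, and the multiplicities that occur are positive integers. By
nefness, $(\xi^k\cdot Z)\geq1/(w_1\cdots w_k)$, which is (2).

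\smallskip
{\em Step 5: subvarieties of small degree.} Suppose that
$(\xi^k\cdot Z)\leq C$. We show that $k$ is a break, which gives (3). By (a),
$\mathcal Z$ does not lie over $p$, so it surjects onto the normal surface
$\mathcal B$. At most $C\ell^n$ components of $Z_0$ have positive degree. As $m$
is large, there is $i\geq2$ such that none of them meets
$\pi^{-1}(B_i\cup B_{i+1})$.

Since $\xi$ is ample on the fibers of $\pi$, the fibers $K_b$ of $\mathcal Z$
over points $b\in B_i\cup B_{i+1}$ have dimension $k-1$. By Chevalley's
criterion \cite[14.4.4]{EGA} (an equidimensional morphism to a normal variety is
universally open), the part of $Z_0$ over $B_i$ is a union of components $Z'$
dominating $B_i$. Each $Z'$ misses $O$ and has degree $0$, so $\dim\pr(Z')<k$.
On the other hand, $\pr$ is finite on each fiber of $Z'\to B_i$. Hence every
such fiber maps onto $\pr(Z')$. Thus $Y=\pr(K_b)$ is independent of $b\in B_i$,
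and it has pure dimension $k-1$. Likewise we get $Y'$ over $B_{i+1}$.

The first $q-1$ nodes give $Y'=Y=g_2Y=\dots=g_{q-1}Y$. So $Y$ is $G_0$-stable,
and it is a union of sets $\overline\Lambda\cap H$ with $\dim\Lambda=k$. Let $K$
be a component of the fiber over the last node. Then $K\subset\overline\Lambda$
and $g_qK\subset\overline{\Lambda'}$ for two such spaces. By (b),
$K\not\subset H$. If $g_q\Lambda\neq\Lambda'$, then for dimension reasons
$K\cap\mathbb A^n$ is the linear space $\Lambda\cap g_q^{-1}\Lambda'$. This is
impossible, because $o\notin K$. Therefore $g_q\Lambda=\Lambda'$, so $\Lambda$
is $G$-stable and $k$ is a break.
\end{proof}

\section{Appendix}\label{app}

We state here the results of Ambro and Fujino used above. Let $(X,B)$ be a pair,
and let $f:Y\to X$ be a log resolution with $K_Y+B_Y=f^*(K_X+B)$. The
{\em non-lc ideal sheaf} is
$$\J_{NLC}(X,B)=f_*\OO_Y(-\lfloor B_Y\rfloor+B_Y^{=1}),$$
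where $B_Y^{=1}$ is the sum of the components with coefficient one. In the
presence of a $\Q$-ideal, one adds its divisor to $B_Y$. The result is
independent of the resolution \cite[Section 2.1]{F2}, and this gives formula
\eqref{val}.

\begin{thm}[{\cite{A}, \cite[Theorem 6.3]{F3}}]\label{van}
Let $Y$ be a smooth variety and $\Theta$ a simple normal crossing $\Q$-divisor
with coefficients in $[0,1]$. Let $g:Y\to Y'$ and $h:Y'\to W$ be projective
morphisms. If $L$ is a Cartier divisor and $L-(K_Y+\Theta)$ is $\Q$-linearly
equivalent to the pull-back of an $h$-ample $\Q$-divisor, then
$R^ih_*(g_*\OO_Y(L))=0$ for $i>0$.

In particular, $H^i(X,M\otimes\J_{NLC}(X,B))=0$ for $i>0$ if $(X,B)$ is a
projective pair and $M$ is a line bundle with $M-(K_X+B)$ ample.
\end{thm}

For the last assertion one takes $\Theta=\{B_Y\}+B_Y^{=1}$. Lemma \ref{sum} uses
the theorem in the same way.

\begin{thm}[{\cite[Restriction Theorem]{F2}}]\label{restr}
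Let $(X,S+B)$ be a pair, where $S$ is a normal reduced divisor having no
component in common with $B\geq0$. Define the different $B_S$ by
$(K_X+S+B)|_S=K_S+B_S$. Then
$$\J_{NLC}(S,B_S)=\J_{NLC}(X,S+B)\cdot\OO_S .$$
\end{thm}

\end{document}
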